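\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,slashed,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}

\newcommand{\meq}{m_\mathrm{eq}}
\newcommand{\MP}{M_\mathrm{P}}
\newcommand{\keV}{\,\mathrm{keV}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\title{\textbf{Cooling keV sterile Neutrino Dark Matter:\\ freeze-out into a Fermi sea}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Varying Yukawa couplings allow a sterile neutrino to freeze out while it is heavy and to end up as long-lived keV dark matter. We show that the existing form of this mechanism is too warm: a $7.1\keV$ neutrino moves at least as fast as a thermal relic of $2.6\keV$, while current lower limits on that mass range from $5.7$ to $9.7\keV$. We then propose a freeze-out mechanism that meets these limits. If the scalar that sets the Majorana mass rotates in field space, the heavy neutrino relaxes to a paired ground state, which becomes a filled Fermi sphere of one helicity when the mass falls. We derive the spectrum and the abundance in closed form. A neutrino of mass $M_1$ then has the velocity dispersion of a thermal relic of mass $1.74\,M_1$, that is $12.4\keV$ for $M_1=7.1\keV$, whereas freeze-out followed by entropy dilution reaches only $M_1$. No phase transition or entropy injection is needed. A Froggatt-Nielsen realization with Yukawa coefficients of order one accounts for the lepton masses and gives $\sin^2 2\theta_1\simeq2\times10^{-16}$ without cancellations. In it, the dark matter neutrino can also generate the baryon asymmetry. The mechanism assumes a very flat scalar potential and an early Universe dominated by the rotation.
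\end{abstract}

\section{Introduction}

Neutrino masses and Dark Matter (DM) both call for an extension of the Standard Model (SM), and right-handed neutrinos can supply both. Two of them generate the observed mass splittings through the seesaw mechanism \cite{Minkowski}. A third, with a mass of a few keV, can be the DM \cite{WhitePaper}. The difficulty lies in producing it. Non-resonant oscillations \cite{DW} are excluded, and resonant oscillations \cite{SF} survive only for very large lepton asymmetries \cite{Schutz}.

Two kinds of observation are responsible. $X$-ray searches limit the active-sterile mixing, and small-scale structure limits the velocity of the DM. The second constraint is usually quoted as a lower limit on the mass of thermal warm DM (WDM). It now stands at $5.7\keV$ from the Lyman-$\alpha$ forest \cite{Irsic} and at $6.5$--$7.4\keV$ from strong lensing \cite{Gilman,Schutz}. A joint analysis of lenses and satellite galaxies gives $9.7\keV$ \cite{Nadler}.

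Jaramillo \cite{Jaramillo}, building on \cite{JLR,Baldes}, showed how a thermally produced keV neutrino can satisfy the first constraint. In a Froggatt-Nielsen (FN) model \cite{FN}, a drop of the flavon vev during a phase transition turns a heavy neutrino in equilibrium into a light and decoupled one. That work left the momentum spectrum and the baryon asymmetry open. It also needed a special choice of the Yukawa matrix to reduce the squared mixing angle from its generic value of about $10^{-7}$. The coldest freeze-out scenario known to us is a different one, in which the neutrino decouples while relativistic and is then diluted by entropy injection \cite{BHL,Patwardhan}. This reproduces thermal WDM, so at $7.1\keV$ it also conflicts with the strongest limits.

Here we show that freeze-out can give a relic colder than thermal WDM of the same mass. We let the scalar responsible for the Majorana mass carry a conserved charge, so that it rotates in field space. The rotation holds the vev at a large value and releases it gradually as the Universe expands, which makes the couplings vary. It also acts as a chemical potential for the neutrino. While the Majorana mass is far above the temperature, it plays the role of a superconducting gap, and contact with the plasma drives the neutrino to its ground state. The Yukawa interaction then freezes out, and only afterwards does the gap close. What remains is a degenerate Fermi gas, even though the temperature of the plasma exceeds the Fermi momentum.

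Several of the ingredients are known. The use of a moving phase as a chemical potential goes back to \cite{CohenKaplan}, and the cosmology of rotating scalars was developed in \cite{CoHarigaya,CoKination,GSS}. The helicity-dependent dispersion relation that we use appears in studies of fermion production by axions \cite{Adshead}. Leptogenesis by inverse decays in a moving Majoron background was studied in \cite{ChunJung}, and such backgrounds have been used to relate baryons to DM in \cite{Takahashi,Yin}. The work closest to ours is that on nearly degenerate fermions produced non-thermally by oscillating scalars \cite{Greene,BCG,Carena}. Our relic is as cold as a sphere filled with average occupation $1/2$, compared with the values $0.4$--$0.5$ quoted for preheating in \cite{Carena}. To our knowledge, what is new is that such a spectrum results from freeze-out from equilibrium with the SM plasma. It is therefore independent of the initial neutrino population and of the details of decoupling.

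The paper is organized as follows. In \cref{sec:warm} we define a measure of coldness and use it to bound the mechanism of \cite{Jaramillo}. In \cref{sec:genesis} we derive the spectrum and abundance for the new mechanism. In \cref{sec:model} we realize it in a FN model and compute the thermal admixture and the baryon asymmetry. We conclude in \cref{sec:conclusions}. All our numbers follow from the analytic expressions in the text.

\section{The keV sterile neutrino as warm Dark Matter}
\label{sec:warm}

Let the DM neutrino $N_1$ have Majorana mass $M_1$ and Yukawa couplings $y_\alpha$ to the lepton doublets, with $y^2=\sum_\alpha|y_\alpha|^2$. Its mixing angle is $\theta_1=yv/M_1$, where $v=174\GeV$. We use $M_1=7.1\keV$ as a reference value for comparison with \cite{Jaramillo}. We do not try to explain the $3.5\keV$ line, which has not been confirmed. At this mass, the $X$-ray limit on $\sin^22\theta_1$ is of order $10^{-12}$--$10^{-11}$ \cite{Foster}.

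The observed abundance $\Omega_\mathrm{DM}h^2=0.12$ \cite{Planck} corresponds to $M_1n_1/s=0.437\,$eV. Above the electroweak scale $s=46.8\,T^3$, so without later entropy injection the required number density is
\begin{align}\label{eq:needed}
\frac{n_1}{T^3}=2.88\times10^{-3}\,\frac{7.1\keV}{M_1}.
\end{align}

For a free-streaming relic, the ratio $Q=\langle p^2\rangle^{1/2}/n_1^{1/3}$ is constant, and the late-time velocity dispersion is $Q\,\rho_\mathrm{DM}^{1/3}M_1^{-4/3}$. Thermal WDM at temperature $T_X$ has $\langle p^2\rangle=15\zeta(5)T_X^2/\zeta(3)$ and number density $3\zeta(3)T_X^3/2\pi^2$, so $Q_\mathrm{th}=6.339$. The thermal relic with the same density and velocity dispersion as $N_1$ therefore has mass
\begin{align}\label{eq:meq}
\meq=M_1\left(Q_\mathrm{th}/Q\right)^{3/4}.
\end{align}
Comparing $\meq$ with the WDM limits is a standard, approximate way to recast them \cite{Ballesteros}, and we adopt it throughout.

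A limit on the occupation numbers gives a limit on $\meq$, by a familiar phase-space argument \cite{TG,Carena}. Suppose that the helicity-averaged distribution obeys $0\le f\le f_0$. Let $f_*$ equal $f_0$ for $p<p_0$ and vanish otherwise, with $p_0^3=3\pi^2n_1/f_0$, so that $f$ and $f_*$ have the same density. Then $(p^2-p_0^2)(f-f_*)\ge0$ for every momentum. Integrating gives $\langle p^2\rangle\ge\frac35p_0^2$, and hence
\begin{align}\label{eq:bound}
Q\ge3.019\,(2f_0)^{-1/3},\qquad \meq\le1.744\,(2f_0)^{1/4}M_1 ,
\end{align}
with equality only for $f=f_*$.

We apply this to the mechanism of \cite{Jaramillo}. There, $N_1$ is in equilibrium with mass $\tilde M_1=\tilde xT$ until the transition and is collisionless from then on. Its density is $\tilde x^2K_2(\tilde x)T^3/\pi^2$, so \cref{eq:needed} gives $\tilde x=6.94$ for $M_1=7.1\keV$. The initial occupation numbers are below $e^{-\tilde x}$. By Liouville's theorem they remain so, however the particles are accelerated or reflected by bubble walls. Thus $f_0=e^{-\tilde x}$, and
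\begin{align}\label{eq:old}
\meq\le2.6\keV\qquad\text{for}\quad M_1=7.1\keV .
\end{align}
For a homogeneous transition the momenta are unchanged. In that case $\langle p^2\rangle=3\tilde xT^2K_3(\tilde x)/K_2(\tilde x)=(5.4\,T)^2$ and $\meq=1.9\keV$.

The benchmark of \cite{Jaramillo} is therefore too warm, whatever the wall dynamics. Repeating the argument at other masses, $\meq>5.7\keV$ requires $M_1\gtrsim22\keV$ (where $\tilde x=8.3$), and $\meq>9.7\keV$ requires $M_1\gtrsim46\keV$ (where $\tilde x=9.2$). The reason is that Boltzmann suppression lowers the density by lowering the occupation numbers. A cold relic needs large occupation numbers in a small region of momentum space.

\section{Sterile neutrino Dark Matter genesis by freeze-out into a Fermi sea}
\label{sec:genesis}

We introduce a complex scalar $\Sigma$ and a global symmetry $U(1)_X$. The scalar has charge $-1$, the DM field $\nu_R$ has charge $2$, and the SM fields are neutral. The Lagrangian contains
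\begin{align}\label{eq:L}
\mathcal L\supset{}& i\bar\nu_R\slashed\partial\nu_R+|\partial\Sigma|^2-\lambda_\Sigma\left(|\Sigma|^2-w^2\right)^2
-\left[\frac{\Sigma^4}{2\Lambda^3}\,\overline{\nu_R^c}\nu_R+g_\alpha\frac{\Sigma^2}{\Lambda^2}\,\bar L_\alpha\tilde\phi\,\nu_R+\mathrm{h.c.}\right].
\end{align}
The magnitudes of the $g_\alpha$ may vary on the Hubble time scale. In \cref{sec:model} they will be powers of the flavon vev.

\paragraph{The background.}
Write $\Sigma=Se^{i\vartheta}$ and $\omega=\dot\vartheta$, and take $\omega>0$. The density $n_X=2\omega S^2$ scales as $a^{-3}$ by charge conservation. We assume that $\Sigma$ is in the state of lowest energy for its charge, which is a homogeneous circular orbit. Minimizing $n_X^2/4S^2+\lambda_\Sigma(S^2-w^2)^2$ gives $\omega^2=2\lambda_\Sigma(S^2-w^2)$. The field follows this minimum as long as its radial frequency is much larger than the Hubble rate $H$. In terms of $z=w^2/S^2$, which grows from nearly $0$ to $1$,
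\begin{align}\label{eq:bg}
\omega^3=\lambda_\Sigma n_X(1-z),\qquad
n_X^2=8\lambda_\Sigma w^6\,\frac{1-z}{z^3},\qquad
\rho_\Sigma=\lambda_\Sigma w^4\,\frac{(1-z)(3-z)}{z^2}.
\end{align}
Differentiating the second relation gives
\begin{align}\label{eq:zdot}
\dot z=6H\,\frac{z(1-z)}{3-2z}.
\end{align}
For $z\ll1$, both $S$ and $\omega$ scale as $1/a$, like the temperature. For $z\to1$, the energy density $\rho_\Sigma\simeq\omega^2w^2$ falls as $a^{-6}$. The rotation thus disappears without heating the plasma \cite{CoKination,GSS}.

\paragraph{The neutrino states.}
The substitution $\nu_R=e^{-2i\vartheta}\chi$ removes the phase from both couplings in \cref{eq:L} and adds a term $\mu\,\chi^\dagger\chi$. The mass, the Yukawa couplings and the chemical potential are
\begin{align}\label{eq:params}
M=\frac{S^4}{\Lambda^3}=\frac{M_1}{z^2},\qquad y_\alpha=g_\alpha\frac{S^2}{\Lambda^2},\qquad
\mu=2\omega=p_F\,(1-z)^{1/3},
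\end{align}
where $M_1=w^4/\Lambda^3$ and we have defined
\begin{align}\label{eq:pF}
p_F=2\,(\lambda_\Sigma n_X)^{1/3}.
\end{align}
Note that $p_F$ redshifts as $1/a$ at all times, exactly like the momentum of a particle.

Expand $\chi$ in modes $c_{\mathbf p,h}$ with $\boldsymbol\sigma\cdot\hat{\mathbf p}=h=\pm1$. For $M=0$ these have energy $\xi=hp-\mu$. A filled mode with $h=+1$ is a particle, and the filled modes with $h=-1$ form the Dirac sea. The Majorana term pairs $(\mathbf p,h)$ with $(-\mathbf p,h)$. On the two states in which this pair is empty or full, the Hamiltonian is, up to a constant,
\begin{align}\label{eq:H}
\mathcal H=\begin{pmatrix}-\xi&M\\ M&\xi\end{pmatrix},\qquad\text{with eigenvalues}\quad\pm E=\pm\sqrt{\xi^2+M^2}.
\end{align}
The singly occupied states have energy zero. This is the pairing Hamiltonian of a superconductor. Its excitations are quasiparticles of energy $E\ge M$, and in its ground state
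\begin{align}\label{eq:ground}
\langle c^\dagger_{\mathbf p,h}c_{\mathbf p,h}\rangle=1-W,\qquad W=\frac12\left(1+\frac{\xi}{E}\right).
\end{align}

\paragraph{Freeze-out.}
A quasiparticle has weight $W$ in $c_{\mathbf p,h}$ and weight $1-W$ in $c^\dagger_{-\mathbf p,h}$. The first component decays into a lepton and a Higgs boson, and the second into their antiparticles. For a lepton of momentum $k$, the squared amplitude is $y^2W(k^0-h\,\mathbf k\cdot\hat{\mathbf p})$. Massless two-body phase space gives a factor $1/8\pi$ and replaces $k$ by $(E,\mathbf p)/2$. The doublet gives a factor $2$. For the antilepton the spin projection is reversed. Hence, for $E>p$,
\begin{align}\label{eq:rates}
\Gamma_\ell=\frac{y^2}{8\pi}\,W\,(E-hp),\qquad \Gamma_{\bar\ell}=\frac{y^2}{8\pi}\,(1-W)\,(E+hp).
\end{align}
Their sum and difference are
\begin{align}\label{eq:sumdiff}
\Gamma=\frac{y^2}{8\pi}\,\frac{M^2+\mu^2-hp\mu}{E},\qquad \Gamma_{\bar\ell}-\Gamma_\ell=\frac{y^2\mu}{8\pi}.
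\end{align}
For $\mu=0$ we recover the usual width $\Gamma_0=y^2M/8\pi$ times the time dilation factor $M/E$.

In terms of $\chi$, the full Hamiltonian depends on time only through the slow expansion. Detailed balance with a plasma of negligible lepton asymmetry then gives, for the quasiparticle occupation $F$ at fixed comoving momentum,
\begin{align}\label{eq:kinetic}
\dot F=-\Gamma\,(F-F_\mathrm{eq}),\qquad F_\mathrm{eq}=\frac1{e^{E/T}+1}.
\end{align}
Integrating from an initial time $t_i$,
\begin{align}\label{eq:Fbound}
F(t)\le F(t_i)\,\exp\left(-\int_{t_i}^t\Gamma\,dt'\right)+\int_{t_i}^t\Gamma\,e^{-E/T}\,dt' .
\end{align}
Suppose that $\Gamma\gg H$ initially, and that the interaction shuts off while $M\gg T$. The first term is then exponentially small, so the initial population is forgotten. The second is small because the Boltzmann factor is tiny while $\Gamma$ is large. The neutrino is left in the ground state of \cref{eq:ground}. We evaluate both terms in \cref{sec:model}.

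\paragraph{The closing of the gap.}
After freeze-out, $M$ falls as $a^{-4}$, while $p$ and $\mu$ fall as $a^{-1}$. Since $E\gg H$, every mode stays in its ground state. Once $M\ll|\xi|$, \cref{eq:ground} shows that the modes with $\xi<0$ are full and the others empty. There is now one particle in each positive-helicity state with $p<\mu\simeq p_F$, and there are no other particles.

\paragraph{The end of the rotation.}
When $S$ approaches $w$, the ratio $\mu/p_F$ falls to zero. We must check that the Fermi sea survives this stage. By \cref{eq:params}, a mode with $h=+1$ and $p<p_F$ passes through $\xi=0$ exactly once, at
\begin{align}\label{eq:cross}
z=1-(p/p_F)^3 .
\end{align}
No other mode has a crossing. The Landau-Zener formula \cite{LZ} for \cref{eq:H} states that the pair stays full with probability $e^{-\gamma}$, where $\gamma=\pi M^2/|\dot\xi|$ is evaluated at the crossing. It applies when the crossing is short compared with a Hubble time, which we verify in \cref{sec:app}.

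From \cref{eq:zdot,eq:params}, at the crossing
\begin{align}
\dot\xi=\frac{\mu\,\dot z}{3(1-z)}=\frac{2H\mu z}{3-2z}.
\end{align}
We insert $\mu^2=8\lambda_\Sigma w^2(1-z)/z$ and $H^2\ge\rho_\Sigma/3\MP^2$, where $\MP$ is the reduced Planck mass. Since $(3-2z)^2\le3(3-z)$ for $0\le z\le1$, we obtain
\begin{align}\label{eq:gamma}
\dot\xi\ge\frac{4\sqrt2}{3}\,\frac{\lambda_\Sigma w^3}{\MP}\,\frac{1-z}{\sqrt z},\qquad
\gamma\le\frac{\gamma_0}{z^{7/2}(1-z)},\qquad
\gamma_0=\frac{3\pi M_1^2\MP}{4\sqrt2\,\lambda_\Sigma w^3}.
\end{align}
By \cref{eq:cross} the particles are uniformly distributed in $z$, so the fraction lost is $\eta=\int_0^1(1-e^{-\gamma})\,dz\le\int_0^1\min(1,\gamma)\,dz$. For $z<1/2$ we have $\gamma\le2\gamma_0z^{-7/2}$, and for $z>1/2$ we have $\gamma\le12\gamma_0/(1-z)$. Therefore
\begin{align}\label{eq:eta}
\eta\le\tfrac75\,(2\gamma_0)^{2/7}+\mathcal O(\gamma_0|\ln\gamma_0|).
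\end{align}
Only the Majorana mass can remove the particles, and by this time it is too small to do so. The model below has $\gamma_0\simeq10^{-10}$.

\paragraph{The relic.}
Up to the corrections bounded in \cref{eq:Fbound,eq:eta}, the final occupation numbers of the two helicities are
\begin{align}\label{eq:spectrum}
f_+(p)=\begin{cases}1,&p<p_F,\\0,&p>p_F,\end{cases}\qquad f_-(p)=0 .
\end{align}
The density is $n_1=p_F^3/6\pi^2$. With \cref{eq:pF} this gives
\begin{align}\label{eq:abundance}
n_1=\frac{4\lambda_\Sigma}{3\pi^2}\,n_X,\qquad
\Omega_1h^2=0.12\,\left(\frac{M_1}{7.1\keV}\right)\left(\frac{\lambda_\Sigma\,n_X/s}{4.56\times10^{-4}}\right).
\end{align}
The abundance is set by a conserved charge. It does not depend on the Yukawa couplings or on the freeze-out temperature. The observed value corresponds to
\begin{align}\label{eq:muhat}
\hat\mu\equiv p_F/T=0.555\,(7.1\keV/M_1)^{1/3}
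\end{align}
above the electroweak scale. At $7.1\keV$ the rms momentum is $0.43\,T$, compared with the $5.4\,T$ found in \cref{sec:warm}.

The helicity average of \cref{eq:spectrum} saturates \cref{eq:bound} with $f_0=1/2$. We arrive at our main result,
\begin{align}\label{eq:main}
\boxed{\;\meq=1.74\,M_1=12.4\keV\times\frac{M_1}{7.1\keV}\;}
\end{align}
If one matches mean velocities in place of rms velocities, the coefficient becomes $1.62$ and $\meq=11.5\keV$. Both values exceed all the limits quoted in the introduction.

\Cref{tab:compare} compares the mechanisms. Little room for improvement remains. Any process that only relaxes an initially empty distribution towards a Fermi-Dirac distribution with zero chemical potential keeps $f\le1/2$, and so cannot exceed \cref{eq:main}. Even complete filling of both helicities would lower the smallest allowed mass by only a further $16\%$.

\begin{table}[tb]
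\centering
\begin{tabular}{lccc}
\toprule
 & $\meq$ for & \multicolumn{2}{c}{smallest $M_1$ with}\\
Mechanism & $M_1=7.1$ & $\meq>5.7$ & $\meq>9.7$\\
\midrule
Freeze-out at a phase transition \cite{Jaramillo} & $\le2.6$ & $\ge22$ & $\ge46$\\
Relativistic freeze-out and dilution \cite{BHL,Patwardhan} & $7.1$ & $5.7$ & $9.7$\\
Freeze-out into a Fermi sea (this work) & $12.4$ & $3.3$ & $5.6$\\
\midrule
Pauli limit, \cref{eq:bound} with $f_0=1$ & $14.7$ & $2.7$ & $4.7$\\
\bottomrule
\end{tabular}
\caption{\label{tab:compare} Equivalent thermal mass and smallest allowed sterile neutrino mass, all in keV, obtained by matching velocity dispersions.}
\end{table}

\section{A model with a cold keV neutrino, lepton masses and a baryon asymmetry}
\label{sec:model}

We now construct a low energy FN model with four aims:
\begin{enumerate}[(i)]
\item the active neutrino masses and the charged lepton hierarchy follow from Yukawa coefficients of order one;
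\item the mixing angle of $N_1$ is small because of a symmetry;
\item $N_1$ reaches equilibrium and freezes out while $M\gg T$;
\item the observed baryon asymmetry is generated.
\end{enumerate}

\begin{table}[tb]
\centering
\begin{tabular}{lcccccccc}
\toprule
Field & $L_\alpha,\ \phi$ & $e_R$ & $\mu_R$ & $\tau_R$ & $\nu_{R1}$ & $\nu_{R2},\ \nu_{R3}$ & $\Theta$ & $\Sigma$\\
\midrule
$Z_{12}$ & 0 & 5 & 3 & 2 & 6 & 0 & $-1$ & 0\\
$U(1)_X$ & 0 & 0 & 0 & 0 & 2 & 0 & 0 & $-1$\\
\bottomrule
\end{tabular}
\caption{\label{tab:charges} Charges under the flavour symmetry and under $U(1)_X$. Quarks are neutral.}
\end{table}

The field content is that of \cite{JLR}: three sterile neutrinos, a flavon $\Theta$ and a second scalar $\Sigma$. We take the flavour symmetry to be $Z_{12}$ and assign the charges in \cref{tab:charges}. We keep the operator of lowest dimension for each coupling and use a single scale $\Lambda$. The terms involving $\nu_{R1}$ are those of \cref{eq:L}, with
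\begin{align}
g_\alpha=Y_\alpha\lambda^6,\qquad\lambda=\langle\Theta\rangle/\Lambda,\qquad Y^2=\sum_\alpha|Y_\alpha|^2 .
\end{align}
The neutrinos $\nu_{R2}$ and $\nu_{R3}$ have unsuppressed Yukawa couplings and masses of order $\Lambda$, so they are never present in the plasma. Their mass mixing with $\nu_{R1}$ is proportional to $\Theta^6\Sigma^2$. Integrating them out redefines $Y_\alpha$ and changes $M$ by a relative amount of order $\lambda^{12}$, which we neglect.

The scalar potential is
\begin{align}\label{eq:V}
V=\lambda_\Sigma\left(|\Sigma|^2-w^2\right)^2+\lambda_\Theta\left(|\Theta|^2-\epsilon^2\Lambda^2-c\,|\Sigma|^2\right)^2 ,
\end{align}
with $\epsilon=0.1$ and $cw^2\ll\epsilon^2\Lambda^2$. The flavon does not rotate. It stays where the second term vanishes, so the background of \cref{sec:genesis} is unchanged and
\begin{align}\label{eq:lambda}
\lambda^2=\epsilon^2+c\,S^2/\Lambda^2 .
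\end{align}
The FN factor thus falls smoothly from order one to $\epsilon$ as the charge is diluted.

For $z\ll1$ the ratio $R=S/T$ is constant. Our benchmark is
\begin{align}\label{eq:bench}
\Lambda=10^{14}\GeV,\qquad R=10^4,\qquad Y=1,\qquad b\equiv c\,R^{-2/3}=\frac1{30},\qquad M_1=7.1\keV .
\end{align}
Together with \cref{eq:muhat}, this fixes $w=1.63\times10^9\GeV$ and $\lambda_\Sigma=\hat\mu^2/8R^2=3.85\times10^{-10}$.

\paragraph{Masses and mixing.}
The charged lepton Yukawa couplings today are $0.29\,\epsilon^5$, $0.61\,\epsilon^3$ and $1.0\,\epsilon^2$, in agreement with the charges. The two heavy neutrinos give an ordinary seesaw with scale $v^2/\Lambda=0.3\,$eV, so couplings of about $0.4$ reproduce the atmospheric splitting. Large leptonic mixing angles are generic because the doublets have equal charges. For the DM neutrino, $y=Y\epsilon^6w^2/\Lambda^2$, and so
\begin{align}\label{eq:theta}
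\sin^22\theta_1\simeq\frac{4Y^2\epsilon^{12}v^2}{\Lambda M_1}=1.7\times10^{-16}.
\end{align}
The factor $\epsilon^{12}$ arises because twice the $Z_{12}$ charge of $\nu_{R1}$ is zero. The flavon therefore suppresses its Yukawa coupling but not its mass, and no cancellation is needed. At this mixing, production by oscillations is negligible. So is the decay into an active neutrino and the Goldstone boson of $U(1)_X$, whose rate is of order $\theta_1^2M_1^3/8\pi w^2\sim10^{-52}\GeV$.

\paragraph{Freeze-out.}
Let $x=M/T=R\,(S/\Lambda)^3$. For $z\ll1$ we have $dt=-dx/3Hx$ and $\lambda^2=\epsilon^2+bx^{2/3}$. The rotation dominates the energy density, with $\rho_\Sigma=\frac32\omega^2S^2$, so $H=\hat\mu TS/2\sqrt2\MP$. It follows that $\Gamma_0\,dt=-G(x)\,dx$, where
\begin{align}\label{eq:G}
G(x)=\frac{y^2T}{24\pi H}=G_0\,x\left(\epsilon^2+bx^{2/3}\right)^6,\qquad
G_0=\frac{\sqrt2\,Y^2\MP}{12\pi\hat\mu\Lambda R}=0.165 .
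\end{align}
With $u=\epsilon^2/b=0.3$ and $a_j=6-2j/3$, the number of lifetimes that remain after a given $x$ is
\begin{align}\label{eq:tau}
\tau(x)=\int_0^xG\,dx'=G_0b^6\sum_{j=0}^6\binom6j u^j\,\frac{x^{a_j}}{a_j},\qquad G_0b^6=2.26\times10^{-10}.
\end{align}
Freeze-out, defined by $\tau=1$, occurs at $x\simeq53$. The gap is then far above the temperature, as required. If the evolution begins at $x=90$, where $\lambda=0.82$, any initial population of non-relativistic quasiparticles is reduced by $e^{-\tau}\simeq e^{-22}$.

\paragraph{The thermal admixture.}
We next evaluate the second term of \cref{eq:Fbound}, to leading order in $\mu$. Then $\Gamma=\Gamma_0M/E$, and integration over momenta gives
\begin{align}\label{eq:moments}
\frac{n_\mathrm{th}}{T^3}\le\frac1{\pi^2}\int_0^\infty G\,x^2K_1(x)\,dx,\qquad
\frac{n_\mathrm{th}\langle p^2\rangle_\mathrm{th}}{T^5}\le\frac3{\pi^2}\int_0^\infty G\,x^3K_2(x)\,dx .
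\end{align}
These integrals follow from $\int_0^\infty x^{r-1}K_m\,dx=2^{r-2}\,\Gamma(\frac{r-m}2)\Gamma(\frac{r+m}2)$. Define $I(a)=\int_0^\infty x^aK_2\,dx$ and
\begin{align}\label{eq:J}
J=\frac1{\pi^2}\int_0^\infty G\,xK_2(x)\,dx=\frac{G_0b^6}{\pi^2}\sum_{j=0}^6\binom6j u^jI(a_j)=2.0\times10^{-8}.
\end{align}
The same formula gives $\int_0^\infty x^{a+1}K_1\,dx=(a-1)I(a)$ and $I(a+2)=(a-1)(a+3)I(a)$. Since $a_j\le6$,
\begin{align}
n_\mathrm{th}\le5J\,T^3,\qquad n_\mathrm{th}\langle p^2\rangle_\mathrm{th}\le135\,J\,T^5 .
\end{align}
Thermal excitations therefore make up less than $4\times10^{-5}$ of the DM and add at most about $0.5\%$ to $\langle p^2\rangle$.

The integrands peak at $x\simeq5$--$7$, where decays and inverse decays dominate. For $x<1$, scatterings and thermal masses matter and \cref{eq:rates} no longer applies. The thermally averaged rate there is at most of order $y^2T/8\pi$. Its time integral is $\int_0^1G\,dx/x\le G(1)\simeq10^{-9}$, so this range is negligible.

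For the benchmark, \cref{eq:gamma,eq:eta} give $\gamma_0=1.2\times10^{-10}$ and $\eta\lesssim2.5\times10^{-3}$. This loss and the thermal admixture together change \cref{eq:main} by less than $0.4\%$.

\paragraph{The baryon asymmetry.}
By \cref{eq:sumdiff}, inverse decays absorb antileptons faster than leptons. This is a form of spontaneous leptogenesis \cite{CohenKaplan,ChunJung}. Let $n_\mathrm{qp}$ be the quasiparticle density and $n_\mathrm{eq}\simeq x^2K_2(x)T^3/\pi^2$ its equilibrium value. The lepton number of the plasma, before sphaleron conversion, obeys
\begin{align}
\dot n_L+3Hn_L=\frac{y^2\mu}{8\pi}\,(n_\mathrm{eq}-n_\mathrm{qp}).
\end{align}
The source vanishes in equilibrium. After freeze-out $n_\mathrm{eq}$ grows, because the mass falls, and $n_\mathrm{qp}\ll n_\mathrm{eq}$. Washout is negligible, since only a fraction of order $n_\mathrm{th}/T^3$ of the leptons ever takes part in an inverse decay. Using \cref{eq:G,eq:J}, we find $n_L=\hat\mu JT^3$. With the sphaleron factor $28/79$ \cite{HT},
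\begin{align}\label{eq:YB}
\frac{|n_B|}{s}=\frac{28}{79}\,\frac{\hat\mu J}{46.8}\simeq8\times10^{-11}\,Y^2 ,
\end{align}
to be compared with the observed $8.7\times10^{-11}$ \cite{Planck}. The sign is set by the sense of rotation. A baryon excess requires $\omega<0$, which reverses the helicity of the Fermi sea and leaves our other results unchanged.

We chose $b$ to obtain this value, so \cref{eq:YB} is not a prediction. It assumes no earlier source of $B-L$. It also neglects quantum statistics, thermal corrections and higher orders in $\mu$ and $\lambda^2$, which we expect to matter at the level of tens of percent. One consequence does not depend on the choice of $b$. The same integral $J$ controls the asymmetry and the thermal admixture, so the small observed asymmetry implies a nearly pure Fermi sea.

\paragraph{Other effects.}
Three further effects can be estimated in order of magnitude.
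\begin{itemize}
\item The $N_1$ loop adds a term of order $M^4/32\pi^2$ to the potential. Relative to \cref{eq:V}, its force on $S$ is $x^4/\pi^2\hat\mu^2R^2$ times a logarithm. This ratio is $0.2$ at $x=90$, $0.03$ at freeze-out and negligible afterwards. It does not affect \cref{eq:abundance,eq:main,eq:YB}.
\item Scalar quanta are produced through the charged lepton couplings at a rate of order $T^3/16\pi\Lambda^2\lesssim10^{-5}H$, so they do not thermalize. They couple to neutrino pairs with strength $4M/S=4x/R$. A thermal population of them would create $n_1\lesssim10^{-2}\,T^3$, so the actual population creates $n_1\lesssim10^{-7}\,T^3$.
\item Curvature perturbations excite sound waves in $\Sigma$, which survive as dark radiation \cite{Eroncel}. They carry a fraction of $\rho_\Sigma$ equal to a few times $P_\zeta\simeq2\times10^{-9}$ per e-fold. With ten e-folds at $\rho_\Sigma/\rho_\mathrm{rad}\simeq3\times10^5$, this gives $\Delta N_\mathrm{eff}\sim0.05$. This is close to current sensitivity, so $R$ cannot be much larger than $10^4$.
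\end{itemize}

\paragraph{Assumptions.}
Two inputs are assumed and not derived. The first is the potential in \cref{eq:V}. Its small couplings, and the absence of significant Higgs portals and higher scalar operators, are not protected by the symmetries in \cref{tab:charges}. Threshold corrections at the scale $\Lambda$ must cancel.

The second is the initial state: a circular orbit that dominates the energy density, with the same $n_X/s$ everywhere. Since $\omega/H\gtrsim10^5$, a torque acting smoothly over a Hubble time would leave the orbit circular. An ordinary Affleck-Dine kick gives an eccentric orbit and would not suffice. We have not constructed the preceding inflationary stage.

\section{Conclusions}
\label{sec:conclusions}

We have bounded the coldness of keV sterile neutrinos that freeze out when their mass and Yukawa coupling drop at a phase transition. Whatever the dynamics of the transition, that mechanism needs $M_1\gtrsim22\keV$ to satisfy the Lyman-$\alpha$ limit alone.

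We have then shown that freeze-out has a very different outcome if the scalar that sets the Majorana mass rotates. Equilibrium selects a paired ground state, the Yukawa interaction decouples while this state is protected by its gap, and the closing of the gap leaves a Fermi sphere. The abundance is fixed by a conserved charge, and the relic is as cold as thermal WDM of mass $1.74\,M_1$. The smallest mass accessible to freeze-out falls from the $5.7$--$9.7\keV$ of diluted thermal relics to $3.3$--$5.6\keV$, depending on the limit adopted. In particular, $7.1\keV$ satisfies all these limits.

In our FN realization, the couplings vary smoothly as a result of the expansion, and the $X$-ray bound is met because of a symmetry. The lepton masses follow from coefficients of order one, and inverse decays into the DM neutrino can supply the baryon asymmetry.

Our comparison with structure formation rests on matching velocities. A dedicated analysis using the spectrum in \cref{eq:spectrum} would sharpen the mass limits. The main theoretical task that remains is to derive the flat potential and the initial rotation from a more complete model.

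\appendix
\section{Details of the benchmark point}
\label{sec:app}

The inputs in \cref{eq:bench} correspond to
\begin{align}
c=15.5,\qquad \omega/T=0.277,\qquad n_X/s=1.18\times10^6,\qquad \rho_\Sigma/\rho_\mathrm{rad}=3.3\times10^5,
\end{align}
where the second and last values hold for $z\ll1$. The coupling $\lambda_\Theta$ only needs to make the flavon mass much larger than $H$, and $\lambda_\Theta=10^{-8}$ is sufficient. The early history follows from \cref{eq:lambda,eq:tau}:
\begin{center}
\begin{tabular}{lcccc}
\toprule
Stage & $x=M/T$ & $T/\mathrm{GeV}$ & $\lambda$ & $\tau$\\
\midrule
Equilibrium & 90 & $2.1\times10^9$ & 0.82 & 22\\
Freeze-out & 53 & $1.7\times10^9$ & 0.69 & 1\\
Leptogenesis & 5 & $7.9\times10^8$ & 0.33 & $10^{-6}$\\
Gap closes ($M=\mu$) & 0.555 & $3.8\times10^8$ & 0.18 & $10^{-11}$\\
\bottomrule
\end{tabular}
\end{center}
The field $S$ reaches $w$ at $T\sim w/R\sim10^5\GeV$. Afterwards $\rho_\Sigma=\hat\mu^2R^4T^6/4w^2$, which falls below $\rho_\mathrm{rad}=35.1\,T^4$ at $T\simeq350\GeV$, long before nucleosynthesis.

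The integrals in \cref{eq:J} are
\begin{align}
I(a_j)=494.8,\ 162.0,\ 58.4,\ 23.6,\ 11.0,\ 6.2,\ 4.7\qquad\text{for}\quad j=0,\dots,6,
\end{align}
and the weighted sum equals $879$.

Finally we check the adiabatic and Landau-Zener approximations. For $z\ll1$, \cref{eq:bg,eq:params} give
\begin{align}
H=\frac{2.1\times10^{-5}\GeV}{z},\qquad \frac MH=\frac{0.33}{z},\qquad \frac{p_F-\mu}{H}\simeq\frac{p_Fz}{3H}=1.4\times10^9\,z^{3/2}.
\end{align}
Modes without a crossing have $E\ge\max(M,\,p_F-\mu)>2\times10^3H$ during this stage, so they evolve adiabatically. At a crossing, $\dot\xi/H^2\simeq2.8\times10^9z^{3/2}$. For $z>10^{-3}$ the crossing time, of order $\max(\dot\xi^{-1/2},M/\dot\xi)$, is thus below $10^{-2}/H$, and the Landau-Zener formula applies. The modes that cross earlier make up $0.1\%$ of the sphere and are already counted as lost in \cref{eq:eta}.

\begin{thebibliography}{99}
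\bibitem{Minkowski} P.~Minkowski, Phys. Lett. B \textbf{67} (1977) 421.
\bibitem{WhitePaper} M.~Drewes et al., JCAP \textbf{01} (2017) 025, arXiv:1602.04816.
\bibitem{DW} S.~Dodelson and L.~M.~Widrow, Phys. Rev. Lett. \textbf{72} (1994) 17.
\bibitem{SF} X.~Shi and G.~M.~Fuller, Phys. Rev. Lett. \textbf{82} (1999) 2832.
\bibitem{Schutz} K.~Schutz, \emph{What would it take for dark matter to be literally warm?}, arXiv:2608.24990.
\bibitem{Irsic} V.~Ir\v{s}i\v{c} et al., Phys. Rev. D \textbf{109} (2024) 043511.
\bibitem{Gilman} D.~Gilman et al., \emph{The free-streaming length of dark matter from JWST observations of 28 strong gravitational lenses}, arXiv:2606.05277.
\bibitem{Nadler} E.~O.~Nadler et al., Astrophys. J. \textbf{917} (2021) 7.
\bibitem{Jaramillo} C.~Jaramillo, \emph{Reviving keV sterile neutrino dark matter}, JCAP \textbf{10} (2022) 093, arXiv:2207.11269.
\bibitem{JLR} C.~Jaramillo, M.~Lindner and W.~Rodejohann, JCAP \textbf{04} (2021) 023, arXiv:2004.12904.
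\bibitem{Baldes} I.~Baldes, T.~Konstandin and G.~Servant, JHEP \textbf{12} (2016) 073.
\bibitem{FN} C.~D.~Froggatt and H.~B.~Nielsen, Nucl. Phys. B \textbf{147} (1979) 277.
\bibitem{BHL} F.~Bezrukov, H.~Hettmansperger and M.~Lindner, Phys. Rev. D \textbf{81} (2010) 085032, arXiv:0912.4415.
\bibitem{Patwardhan} A.~V.~Patwardhan, G.~M.~Fuller, C.~T.~Kishimoto and A.~Kusenko, Phys. Rev. D \textbf{92} (2015) 103509.
\bibitem{CohenKaplan} A.~G.~Cohen and D.~B.~Kaplan, Phys. Lett. B \textbf{199} (1987) 251.
\bibitem{CoHarigaya} R.~T.~Co and K.~Harigaya, Phys. Rev. Lett. \textbf{124} (2020) 111602.
\bibitem{CoKination} R.~T.~Co et al., \emph{Gravitational wave and CMB probes of axion kination}, arXiv:2108.09299.
\bibitem{GSS} Y.~Gouttenoire, G.~Servant and P.~Simakachorn, \emph{Kination cosmology from scalar fields and gravitational-wave signatures}, arXiv:2111.01150.
\bibitem{Adshead} P.~Adshead and E.~I.~Sfakianakis, JCAP \textbf{11} (2015) 021, arXiv:1508.00891.
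\bibitem{ChunJung} E.~J.~Chun and T.~H.~Jung, \emph{Leptogenesis driven by majoron}, arXiv:2311.09005.
\bibitem{Takahashi} H.~Takahashi and J.~Wada, \emph{Asymmetric dark matter from low-scale spontaneous leptogenesis}, arXiv:2601.01849.
\bibitem{Yin} W.~Yin, \emph{$\mu$DM: a new mechanism for the baryon-dark matter coincidence}, arXiv:2608.26709.
\bibitem{Greene} P.~B.~Greene and L.~Kofman, Phys. Lett. B \textbf{448} (1999) 6.
\bibitem{BCG} F.~Bezrukov, A.~Chudaykin and D.~Gorbunov, \emph{Induced resonance makes light sterile neutrino dark matter cool}, arXiv:1809.09123.
\bibitem{Carena} M.~Carena, N.~M.~Coyle, Y.-Y.~Li, S.~D.~McDermott and Y.~Tsai, \emph{Cosmologically degenerate fermions}, arXiv:2108.02785.
\bibitem{Foster} J.~W.~Foster et al., Phys. Rev. Lett. \textbf{127} (2021) 051101.
\bibitem{Planck} Planck Collaboration, Astron. Astrophys. \textbf{641} (2020) A6.
\bibitem{Ballesteros} G.~Ballesteros, M.~A.~G.~Garcia and M.~Pierre, \emph{How warm are non-thermal relics?}, arXiv:2011.13458.
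\bibitem{TG} S.~Tremaine and J.~E.~Gunn, Phys. Rev. Lett. \textbf{42} (1979) 407.
\bibitem{LZ} L.~D.~Landau, Phys. Z. Sowjetunion \textbf{2} (1932) 46; C.~Zener, Proc. R. Soc. Lond. A \textbf{137} (1932) 696.
\bibitem{HT} J.~A.~Harvey and M.~S.~Turner, Phys. Rev. D \textbf{42} (1990) 3344.
\bibitem{Eroncel} C.~Er\"oncel, Y.~Gouttenoire, R.~Sato, G.~Servant and P.~Simakachorn, \emph{A universal bound on the duration of a kination era}, arXiv:2501.17226.
\end{thebibliography}

\end{document}
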